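# Circuit coamoebas by the argument principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forsgård determined the number of components of the complement of the closed coamoeba of a polynomial supported on a circuit. We give a short proof that uses no result from coamoeba theory. Its tools are the argument principle on a rectangle and the AM–GM inequality. The same proof gives Forsgård's correspondence between components and critical points.

## 1. The theorem

A *circuit* is a set $A=\{a_0,\dots,a_{n+1}\}\subset\mathbb Z^n$ of $n+2$ points that affinely span $\mathbb R^n$. Let $b$ be the primitive integer vector with $\sum b_k=0$ and $\sum b_ka_k=0$. Choose its sign so that it has at least as many positive as negative entries. It then has at least two positive entries. The circuit is *nondegenerate* if no $b_k$ is zero. Put
$$P=\{k:b_k\ge0\},\qquad N=\{k:b_k<0\},\qquad d=\sum_{k\in P}b_k .$$
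There are two cases.

- **Simplex circuit:** $N=\{\nu\}$. The vertices of $\operatorname{conv}A$ are the $a_k$ with $k\in P$.
- **Vertex circuit:** $|N|\ge2$. Every $a_k$ is a vertex.

Let $g$ be the index in $\mathbb Z^n$ of the lattice generated by the differences $a_j-a_k$. The simplices $\operatorname{conv}(A\setminus\{a_k\})$ with $b_k>0$ have normalized volumes $gb_k$ and triangulate $\operatorname{conv}A$ [GKZ, Ch. 7]. Thus $\operatorname{Vol}(A)=gd$.

Let $f=\sum f_kz^{a_k}$ with all $f_k\in\mathbb C^*$. Its *coamoeba* $\mathcal C_f\subset\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$ is the set of componentwise arguments of its zeros in $(\mathbb C^*)^n$. Put
$$\xi=\prod_{b_k\ne0}(f_k/b_k)^{b_k}.$$

**Theorem 1.** *The set $\mathbb T^n\setminus\overline{\mathcal C_f}$ has $\operatorname{Vol}(A)-g$ components if*

- *$A$ is a vertex circuit and $\xi\in(0,\infty)$, or*
- *$A$ is a simplex circuit and $\xi\in(0,1]$.*

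*In all other cases it has $\operatorname{Vol}(A)$ components.*

### Forsgård's formulation

Theorem 1 contains the description of the space of coamoebas in [F, Theorems 4.1 and 4.2]. There the vector of signed maximal minors is taken to be primitive, so $g=1$. The answer is stated using the discriminant binomial
$$\Delta(f)=\prod_{b_k>0}b_k^{b_k}\prod_{b_k<0}f_k^{-b_k}-\prod_{b_k<0}b_k^{-b_k}\prod_{b_k>0}f_k^{b_k}=(1-\xi)\prod_{b_k>0}b_k^{b_k}\prod_{b_k<0}f_k^{-b_k}.$$
The condition $\operatorname{Arg}(f)\in\mathcal C_\Delta$ of [F] says that rescaling the moduli $|f_k|$ can make $\xi=1$. This means $\xi\in(0,\infty)$. For a nondegenerate simplex circuit and $\delta_k=\operatorname{sgn}b_k$,
$$(-1)^d\,\Delta(\delta_0|f_0|,\dots,\delta_{n+1}|f_{n+1}|)=(1-|\xi|)\,|f_\nu|^d\prod_{k\in P}b_k^{b_k}.$$
So $|\xi|\le1$ says that this quantity is nonnegative.

The arXiv statement of [F, Theorem 4.1] prints the opposite inequality. This is a sign misprint. For $1-3z+z^2$ the quantity is $5$, and both roots are positive, so there is $1=\operatorname{Vol}(A)-1$ component. The proof and Example 5.4 in [F] agree with our direction.

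### Previous work and what is new

Forsgård and Johansson treated generic coefficients [FJ1, Theorem 5.2]. The only proof of the full classification that I know is the one in [F]. It perturbs the coefficients and relies on four inputs:

1. The order map of the lopsided coamoeba and its bijectivity [FJ1, §4].
2. The comparison of the coamoeba with its shell and with the lopsided coamoeba [FJ1, Lemma 2.3 and Proposition 3.9]. This rests on the description of the closure of a coamoeba by faces, due to Johansson and to Nisse and Sottile [NS].
3. Convexity of the complement components, obtained from Bochner's tube theorem.
4. The upper bound $\operatorname{Vol}(A)$ on the number of components for the perturbed polynomials. For general supports, [F] refers to a proof proposed in [N] and to [FJ2] for $n=2$.

The new contribution is a proof that assumes none of these inputs and keeps the polynomial fixed. We label each component by the branches of $\arg f$ at the vertices of the Newton polytope. One application of the argument principle shows that the label determines the component and that the component is convex. For a circuit, each label then singles out one explicit point, and we count these points. The proof also covers $g>1$ and degenerate simplex circuits.

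Several ideas come from earlier work. The label is an analogue of the amoeba order map [FPT]. Zeros are counted in a rectangle in one step of the proof of [FJ1, Lemma 2.3]. The points we call centres occur in [FJ1, §5] and [F, §6]. The reflection in Step 3 is from [F, Proposition 4.5]. The AM–GM threshold is the circuit number of [IW].

## 2. Labels

In this section $f=\sum f_kz^{a_k}$ may be any Laurent polynomial. For $w=x+i\theta\in\mathbb C^n$ write
$$T_k(w)=f_ke^{\langle a_k,w\rangle},\qquad F=\sum_kT_k .$$
The modulus $|T_k|$ depends only on $x$, and the *phase* $u_k=T_k/|T_k|$ depends only on $\theta$. We work in the universal cover of the torus, with
$$\mathcal C=\{\operatorname{Im}w:F(w)=0\},\qquad \Omega=\mathbb R^n\setminus\overline{\mathcal C}.$$
A *half-plane* always means an open half-plane of $\mathbb C$ with $0$ on its boundary.

Let $V$ index the vertices of the Newton polytope. For $k\in V$ let
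$$D_k=\Big\{x\in\mathbb R^n:\sum_{l\ne k}|T_l(x)/T_k(x)|<1\Big\}.$$
This set is convex, since the sum is a convex function of $x$. If $\langle a_k,v\rangle>\langle a_l,v\rangle$ for all $l\neq k$, then every ray in direction $v$ eventually lies in $D_k$. In particular $D_k\ne\emptyset$. On $D_k+i\mathbb R^n$ we have $|F/T_k-1|<1$, so $F/T_k$ has a continuous argument $\alpha_k$ there with $|\alpha_k|<\pi/2$.

A *label* is a family $\phi=(\phi_k)_{k\in V}$ of affine functions
$$\phi_k(\theta)=\gamma_k+\langle a_k,\theta\rangle,$$
where $\gamma_k\in\mathbb R$ is an argument of $f_k$. Thus $e^{i\phi_k}=u_k$. We identify two labels if they differ by the same multiple of $2\pi$ in every entry.

Let $\Omega_\phi$ be the set of $\theta\in\Omega$ for which $F$ has a continuous argument $\psi$ on $\mathbb R^n+i\theta$ satisfying
$$\psi=\phi_k(\theta)+\alpha_k\quad\text{on }D_k+i\theta,\ \text{ for every }k\in V.\tag{1}$$

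**Lemma 2.** *The nonempty sets $\Omega_\phi$ are convex, and they are the components of $\Omega$.*

*Proof.* Let $B\subset\Omega$ be an open ball. Then $F$ has a continuous argument $\psi$ on $\mathbb R^n+iB$. On the connected set $D_k+iB$, the function $\psi-\alpha_k-\langle a_k,\theta\rangle$ is a continuous argument of $f_k$, so it is a constant $\gamma_k$. Hence $B$ lies in some $\Omega_\phi$. On each fibre $\mathbb R^n+i\theta$ a continuous argument is unique up to a multiple of $2\pi$, so each point has only one label. Therefore the sets $\Omega_\phi$ are open and partition $\Omega$.

It remains to prove convexity. Let $\theta,\theta'\in\Omega_\phi$, and suppose that $F(w_0)=0$ with $\operatorname{Im}w_0$ on the open segment between them. Tilting the segment slightly about $\operatorname{Im}w_0$, we may assume that the numbers $\langle a_l,v\rangle$ are distinct, where $v=\theta'-\theta$. Let the largest occur at $l=j$ and the smallest at $l=k$. With $x_0=\operatorname{Re}w_0$, choose $R>0$ such that $x_0+Rv\in D_j$ and $x_0-Rv\in D_k$.

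Consider the holomorphic function $t\mapsto F(w(t))$, where
$$w(t)=x_0+i\theta+tv,\qquad |\operatorname{Re}t|\le R,\quad 0\le\operatorname{Im}t\le1 .$$
It is nonzero on the boundary of this rectangle and has the following continuous arguments:

- on the bottom and top sides, the functions $\psi$ from (1) for $\theta$ and $\theta'$;
- on the right side, $\phi_j(\operatorname{Im}w)+\alpha_j(w)$;
- on the left side, $\phi_k(\operatorname{Im}w)+\alpha_k(w)$.

By (1) these agree at the four corners, so the winding number is zero. By the argument principle there is no zero inside. This contradicts $F(w_0)=0$.

Thus $[\theta,\theta']$ misses $\mathcal C$. The same holds for all its small translates, so it lies in $\Omega$. The label is locally constant, so the segment lies in $\Omega_\phi$. ∎

**Lemma 3.** *Let $\theta\in\Omega_\phi$ and $j,k\in V$. Then $|\phi_j(\theta)-\phi_k(\theta)|<\pi$ in each of the following cases.*

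*(a) Some half-plane $H$ contains $u_j(\theta)$, $u_k(\theta)$, and $F(x+i\theta)$ for all $x$ on a path from $D_j$ to $D_k$.*

*(b) There is a $v\in\mathbb R^n$ with $\langle a_j,v\rangle=\langle a_k,v\rangle>\langle a_l,v\rangle$ for all $l\ne j,k$.*

*Proof.* We may assume $j\ne k$.

(a) Along the path, $\psi$ stays in one interval $(\beta-\pi/2,\beta+\pi/2)$ of arguments of $H$. By (1), $|\phi_j(\theta)-\beta|<\pi$. Since $u_j(\theta)\in H$, this improves to $|\phi_j(\theta)-\beta|<\pi/2$. The same holds for $k$.

(b) Suppose first that $u_j(\theta)\ne-u_k(\theta)$, and take a half-plane $H$ containing both phases. Let $\sigma$ be a segment from $D_j$ to $D_k$. For $s\ge0$, the segment $\sigma+sv$ also joins $D_j$ to $D_k$. As $s\to\infty$,
$$e^{-s\langle a_j,v\rangle}F(x+sv+i\theta)\longrightarrow (T_j+T_k)(x+i\theta)\in H$$
uniformly for $x\in\sigma$. So (a) applies for large $s$.

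Such points $\theta$ are dense in $\Omega_\phi$, so $|\phi_j-\phi_k|\le\pi$ throughout $\Omega_\phi$. The inequality is strict because a nonconstant affine function has no extremum on an open set. ∎

## 3. Proof of Theorem 1

Now let $A$ be a circuit. We use two facts of linear algebra.

**(L1)** A vector $y\in\mathbb R^{n+2}$ has the form $y_k=\kappa+\langle a_k,x\rangle$ if and only if $\sum b_ky_k=0$. The pair $(\kappa,x)$ is then unique.

**(L2)** For every $y\in\mathbb R^{n+2}$ there is exactly one $x$ such that $y_k+\langle a_k,x\rangle$ is constant on $P$ and constant on $N$.

Fact (L1) holds because $b$ spans the affine relations of $A$. For (L2), apply (L1) to $t\mathbf 1_P-y$, which is orthogonal to $b$ for exactly one $t$.

The definition of $b$ gives $\prod_{b_k\ne0}(T_k/b_k)^{b_k}=\xi$ identically. For a simplex circuit, weighted AM–GM therefore gives
$$\sum_{b_k>0}|T_k|\ \ge\ d\prod_{b_k>0}\big(|T_k|/b_k\big)^{b_k/d}=|\xi|^{1/d}\,|T_\nu| .\tag{2}$$
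By (L2) there is an $x$ at which the numbers $|T_k|/b_k$ with $b_k>0$ coincide. Equality holds in (2) at that point.

Call $\theta\in\mathbb R^n$ a *centre* if the phases $u_k(\theta)$ have a common value $u_P$ for $k\in P$ and a common value $u_N$ for $k\in N$. Call a centre *exceptional* if $u_N=-u_P$ and, in the simplex case, also $|\xi|\le1$.

**Proposition 4.** *A centre lies in $\Omega$ if and only if it is not exceptional. Every component of $\Omega$ contains exactly one centre.*

*Proof.* By (L2), each label $\phi$ determines a unique point $c(\phi)$ at which the values $\phi_k$ agree for $k\in P$ and agree for $k\in N$. In the simplex case the second condition is empty. The point $c(\phi)$ is a centre.

Say that $\phi$ is *narrow* at $\theta$ if $|\phi_j(\theta)-\phi_k(\theta)|<\pi$ for all $j,k\in V$. The phases determine these differences modulo $2\pi$. Hence at most one label is narrow at a given point, and if $\phi$ is narrow at a centre, that centre is $c(\phi)$.

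**Step 1: a non-exceptional centre $\theta$ lies in $\Omega$, and its label is narrow at $\theta$.**

By Lemma 3(a), it suffices to find a half-plane containing the vertex phases at $\theta$ and containing $F(\mathbb R^n+i\eta)$ for all $\eta$ near $\theta$.

If $u_N\neq-u_P$, any half-plane containing $u_P$ and $u_N$ works. Otherwise $A$ is a simplex circuit and $|\xi|>1$. Multiply $f$ by a constant so that $u_P=1$. For $\eta$ near $\theta$ we have $\operatorname{Re}u_k(\eta)>|\xi|^{-1/d}$ for all $k\in P$. By (2),
$$\operatorname{Re}F(x+i\eta)>|\xi|^{-1/d}\sum_{k\in P}|T_k|-|T_\nu|\ge0 ,$$
so the right half-plane works.

It now suffices to prove two statements:

- **(i)** No exceptional centre lies in $\Omega$.
- **(ii)** If $\Omega_\phi\ne\emptyset$, then $c(\phi)$ is not exceptional and $\phi$ is narrow at $c(\phi)$.

Indeed, Step 1 and (i) show that $\Omega_\phi$ contains no centre other than $c(\phi)$. Step 1 and (ii) show that it does contain $c(\phi)$.

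**Step 2: vertex circuits.**

Let $j\in P$ and $k\in N$. The remaining entries of $b$ include both signs. So there is a vector $y$ orthogonal to $b$ with $y_j=y_k=0$ and all other entries negative. By (L1), Lemma 3(b) applies, and
$$|\phi_j-\phi_k|<\pi\quad\text{on }\Omega_\phi\qquad(j\in P,\ k\in N).\tag{3}$$
In particular $u_j\ne-u_k$ on $\Omega$, which proves (i).

The weighted mean
$$\sum_{j\in P,\,k\in N}\frac{b_j|b_k|}{d^2}\,(\phi_j-\phi_k)=\frac1d\sum_l b_l\phi_l$$
is constant on $\mathbb R^n$, since $\sum b_la_l=0$. If $\Omega_\phi\neq\emptyset$, this constant lies in $(-\pi,\pi)$ by (3). At $c(\phi)$ all the differences in the mean coincide, so they equal this constant. This proves (ii).

**Step 3: simplex circuits.**

Let $\theta$ be an exceptional centre, normalized so that $u_P=1$. Put $G=\sum_{b_k\ne0}T_k$. Then
$$G(x+i\theta)=\sum_{b_k>0}|T_k|-|T_\nu|$$
is real. It is positive on $D_k$ when $b_k>0$. It is at most $0$ where equality holds in (2), because $|\xi|\le1$. So $G$ vanishes somewhere on $\mathbb R^n+i\theta$. If $A$ is nondegenerate, then $G=F$ and (i) follows.

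If $A$ is degenerate, (L1) gives $v$ and $\kappa$ with $\langle a_k,v\rangle=\kappa$ when $b_k\ne0$ and $\langle a_k,v\rangle=\kappa-1$ otherwise. Then $e^{-s\kappa}F(w+sv)\to G(w)$ locally uniformly as $s\to\infty$. By Hurwitz's theorem, $F$ has zeros with imaginary parts tending to $\theta$. So (i) holds here too.

For (ii), put $c=c(\phi)$. Since $V=P$, all the values $\phi_k(c)$ coincide, so $\phi$ is narrow at $c$. Multiply $f$ by a constant so that these values are $0$, and suppose that $c$ is exceptional. Then every $T_k(ic)$ is real. The reflection
$$x+i(c+\eta)\longmapsto x+i(c-\eta)$$
therefore conjugates $F$ and every $T_k$, and it negates every $\phi_k$ and $\alpha_k$. Replacing $\psi$ by $-\psi$ in (1) shows that $\Omega_\phi$ is symmetric about $c$. Being nonempty and convex, $\Omega_\phi$ contains $c$. This contradicts (i). ∎

**Counting the centres.** Proposition 4 is compatible with translation by $2\pi\mathbb Z^n$. So the components of $\mathbb T^n\setminus\overline{\mathcal C_f}$ correspond bijectively to the non-exceptional centres in $\mathbb T^n$.

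By the Smith normal form of the matrix with columns $(1,a_k)$, the homomorphism
$$S^1\times\mathbb T^n\to(S^1)^{n+2},\qquad(\lambda,\theta)\mapsto\big(\lambda e^{i\langle a_k,\theta\rangle}\big)_k\tag{4}$$
is $g$-to-one onto the subtorus $\{t:\prod t_k^{b_k}=1\}$. A point $\theta$ is a centre with $-u_P/u_N=\zeta$ exactly when, for some necessarily unique $\lambda$,
$$\lambda u_k(\theta)=\zeta\quad(k\in P),\qquad \lambda u_k(\theta)=-1\quad(k\in N).$$
By (4), this system has $g$ solutions if $\zeta^d=\xi/|\xi|$, and none otherwise.

Hence there are $gd=\operatorname{Vol}(A)$ centres. Those with $u_N=-u_P$ correspond to $\zeta=1$. There are $g$ of them if $\xi\in(0,\infty)$, and none otherwise. They are always exceptional for a vertex circuit, and they are exceptional for a simplex circuit exactly when $\xi\le1$. This proves Theorem 1. ∎

## 4. Critical points

**Corollary 5.** *Let $A$ be nondegenerate with $\sum_{k\in P}b_ka_k=0$. Then $f$ has exactly $\operatorname{Vol}(A)$ critical points in $(\mathbb C^*)^n$, and their arguments are distinct. Each component of $\mathbb T^n\setminus\overline{\mathcal C_f}$ contains exactly one of these arguments.*

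*Proof.* A point is critical if and only if $\sum T_ka_k=0$. The linear relations among the $a_k$ form a two-dimensional space, spanned by the restrictions of $b$ to $P$ and to $N$. So $x+i\theta$ is critical if and only if $T_k/b_k$ is constant on $P$ and constant on $N$. For the moduli, this determines a unique $x$ by (L2). For the phases, it says that $\theta$ is a centre. Apply Proposition 4 and the count of centres. ∎

This contains [F, Theorem 6.2]. In the orthogonal form assumed there, the points indexed by $P$ and by $N$ lie in complementary linear subspaces, which forces $\sum_{k\in P}b_ka_k=0$.

## Appendix. The other results of [F]

The remaining theorems of [F] concern sectors and area. They are not needed for Theorem 1, but they have short proofs in the same notation.

The first statement is [F, Theorem 7.1] when $n=2$. For real systems in any dimension, see Bihan and Dickenstein [BD].

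**Proposition 6.** *Suppose $n$ polynomials supported in a simplex circuit have finitely many common zeros in $(\mathbb C^*)^n$. Then at most two of these zeros have a given argument $\theta$.*

*Proof.* We may assume the polynomials are linearly independent, since fewer than $n$ equations have no isolated zero. Put $r_k=e^{\langle a_k-a_\nu,x\rangle}$ for $k\in P$. By (L1), $x\mapsto r$ is a bijection onto the positive vectors with $h(r):=\sum_{k\in P} b_k\log r_k=0$.

For fixed $\theta$ the system is affine-linear in $r$, and its real solution set is empty, a point or a line. On the positive part of a line, $h$ is strictly concave or constant. So if it has finitely many zeros there, it has at most two. ∎

The next statement contains [F, Theorem 5.1]. The two configurations in it are those reached in the proof of [F, Theorem 5.2]. They are the nondegenerate planar circuits whose two triangulations are both equimodular. We do not treat equality for degenerate circuits.

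**Proposition 7.** *If $n=2$, then $\operatorname{Area}(\mathcal C_f)\le2\pi^2$. For nondegenerate $A$, some $f$ attains equality if and only if $b$ is $(1,1,-1,-1)$ or $(1,1,1,-3)$ up to order.*

*Proof.* **The bound, nondegenerate case.** Let $\Lambda\subset\mathbb T^2$ be the set where the four phases lie in a half-plane. It misses $\mathcal C_f$. We use the classical count for random points in a semicircle (compare [W]). Put $s_{jk}=\operatorname{sgn}\operatorname{Im}(u_k/u_j)$. For either sign, $\mathbf 1_\Lambda=\sum_j\prod_{k\ne j}\frac{1\pm s_{jk}}2$ almost everywhere. Averaging the two formulas gives
$$\mathbf 1_\Lambda=\frac12+\frac18\sum_j\ \sum_{k<l,\ k,l\neq j}s_{jk}s_{jl}.$$
No three of the exponents are collinear, so $u_k/u_j$ and $u_l/u_j$ are independent and uniform on the circle. Each product has mean zero, and $\operatorname{Area}(\Lambda)=2\pi^2$.

**The bound, degenerate case.** After a translation and a unimodular change of coordinates, $a_0,a_1,a_2$ lie in this order on the first axis. Fix $\theta_1$ and consider the curve $x_1\mapsto T_0+T_1+T_2$. By Descartes' rule, it meets a generic line through $0$ at most as often as that line separates the pairs $(u_0,u_1)$ and $(u_1,u_2)$. Integrating over lines, the phases of the curve form a set of length at most $\angle(u_0,u_1)+\angle(u_1,u_2)$.

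If $\theta\in\mathcal C_f$, then $-u_3$ lies in this set, and $u_3$ is uniform as $\theta_2$ varies. Each of the two angles has mean $\pi/2$ over $\theta_1$. So the area is at most $2\pi\cdot\pi$.

**Equality, necessity.** Suppose $b_p,b_q$ have the same sign and $|b_p+b_q|>2$. Let $j,k$ be the other indices. As $s,t$ range over $(0,\pi)$, the number $b_ps+b_qt$ takes every value modulo $2\pi$. By (4), after multiplying $f$ by a constant, there is a $\theta$ with $u_j=1$, $u_k=-1$ and $\operatorname{Im}u_p,\operatorname{Im}u_q>0$.

Along zeros of $F$ with imaginary parts tending to $\theta$, the equation $\operatorname{Im}F=0$ would give $|T_p|+|T_q|=o(|T_j|+|T_k|)$. Then $|T_j/T_k|\to1$, which is impossible because $\prod_l|T_l/T_k|^{b_l}$ is a positive constant. So $\theta\in\Omega$.

Arbitrarily near $\theta$ there is an open set on which $0$ is interior to $\operatorname{conv}(u_j,u_k,u_p)$. This set misses both $\Lambda$ and $\mathcal C_f$, so the bound is strict. Equality therefore requires $|b_p|=|b_q|=1$ for every pair of equal sign. This leaves the two listed vectors.

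**Equality, sufficiency.** The coamoeba is semialgebraic in $(S^1)^2$, so it has the same area as its closure. It suffices to choose $f$ so that each nonempty $\Omega_\phi$ projects into $\Lambda$.

For $b=(1,1,-1,-1)$ take $\xi<0$. By (3), $\phi_0+\phi_1-\phi_2-\phi_3=\pm\pi$. Then all four differences in (3) have the same sign on $\Omega_\phi$, so $\phi$ is narrow there.

For $b=(1,1,1,-3)$ take $\xi=1$, and put $\mu=(\phi_0+\phi_1+\phi_2)/3$. The function $u_3e^{-i\mu}$ is constant. Its value at the non-exceptional centre $c(\phi)$ is $e^{\pm i\pi/3}$. By Lemma 3(b), the angles $\phi_0,\phi_1,\phi_2$ differ pairwise by less than $\pi$ on $\Omega_\phi$, so $|\phi_k-\mu|<2\pi/3$. Hence $\phi_0,\phi_1,\phi_2$ and $\mu\pm\pi/3$ differ pairwise by less than $\pi$, and the four phases lie in a half-plane. ∎
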